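# Every hyperbolic net has Weingarten transforms: existence, iteration and permutability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huhnen-Venedey and Schief proved that Weingarten pairs of hyperbolic nets exist, by constructing the two nets together subject to an inequality at every face. We prove that every simply connected hyperbolic net, finite or infinite, has Weingarten transforms, and we parametrize all of them. Every such net lies in a $\mathbb Z^N$-lattice of commuting transforms, and the $N$ initial transforms can be prescribed on any finite convex part. In particular, Bianchi permutability holds to all orders for finite nets. For infinite nets we give an exact criterion for permutability and show that it can fail.

## 1. Introduction

### Definitions

Throughout, $D$ is a locally finite, strongly regular decomposition of a simply connected surface into quadrilaterals. It may be infinite and may have boundary. Its interior vertices have even degree, which is necessary for hyperbolic nets to exist [HR]. The main example is $D=\mathbb Z^2$.

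A *patch* is a compact piece of a doubly ruled quadric bounded by a skew quadrilateral. A *hyperbolic net* is a map $f:D\to\mathbb R^3$ with two properties:

- Each face is mapped homeomorphically onto a patch, with coordinate lines going to rulings.
- Adjacent patches have the same tangent planes along their common edge.

As in [HS, Remark 10], adjacent patches may form a cusp unless we call the net *cusp-free*.

A *Weingarten family* over a box $K\subseteq\mathbb Z^N$ consists of hyperbolic nets $f^t$, $t\in K$, such that:

1. For adjacent $t,t'$ and every point $z\in D$, the vector $f^{t'}(z)-f^t(z)$ is tangent to both nets at $z$.
2. The vertex map $(z,t)\mapsto f^t(z)$ sends every square of $D\times K$ to a skew quadrilateral.

For $K=\{0,1\}$ this is a Weingarten pair in the sense of [HS, Definition 35 and Corollary 34], and condition 2 is the genericity assumption made there. We then call $f^1$ a *Weingarten transform* of $f^0$. Two transforms of $f$ *permute* if they occur as $f^{10}$ and $f^{01}$ in a family over $\{0,1\}^2$ with $f^{00}=f$.

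### Known results

Hyperbolic nets were introduced by Huhnen-Venedey and Rörig [HR]. For the underlying discrete asymptotic nets, Weingarten transformations and their permutability are well understood [NS, Do, Ni, BS]. The difficulty for hyperbolic nets is that the transformed quadrilaterals must again bound patches, which is a positivity condition.

The best previous results I know are those of Huhnen-Venedey and Schief, for $D=\mathbb Z^2$.

- Sequences of Weingarten transforms correspond to positive solutions of the discrete BKP equation [HS, Theorem 49].
- Weingarten pairs exist [HS, Proposition 51]. In that construction the first net is not given in advance. Its Moutard coefficients are chosen face by face, above lower bounds that depend on the transform being built.

Section 5 of [HS] leaves open iteration, permutability, and whether Bäcklund transformations of the discrete BKP equation can preserve positivity. The later papers [MS, SS] use complete quadrics, for which the positivity problem does not arise. I know of no published answer to these questions; I have not been able to consult Huhnen-Venedey's 2014 thesis.

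### New results

**Theorem A (existence and parametrization).** *Every hyperbolic net has Weingarten transforms. They are in bijection with the pairs $(\mu,c)$, where $\mu$ is an arbitrary positive function on the set of maximal quadrilateral strips of $D$, and $c\in\mathbb R^3$ avoids a countable union of planes depending on $\mu$.*

**Theorem B (iteration and permutability).** *For every hyperbolic net $f$ and every $N\geq 1$ there is a Weingarten family over $\mathbb Z^N$ with $f^0=f$.*

*Moreover, let $G\subseteq D$ be a finite convex subcomplex that is a disc, and let $g^1,\dots,g^N$ be Weingarten transforms of $f|_G$. Suppose that at each vertex $z$ of $G$ the lines $f(z)g^k(z)$ differ from one another and from the lines of the edges of $f$ at $z$. Then the family can be chosen with $f^{e_k}|_G=g^k$ for all $k$.*

Convexity refers to the edge metric. For example, $G$ may be any rectangle in $\mathbb Z^2$, or all of $D$ when $D$ is finite. The hypothesis on the lines is necessary, by condition 2.

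**Theorem C (no cusps).** *If $D$ is a finite rectangle in $\mathbb Z^2$ and $f$ is cusp-free, there is a Weingarten family over $\mathbb Z^N$ with $f^0=f$ in which every net is cusp-free.*

Finiteness of $G$ in Theorem B cannot be dropped.

**Theorem D (sharpness).** *There is a hyperbolic net $f$ on $\mathbb Z^2$ with two Weingarten transforms $f^+,f^-$ that satisfy the hypothesis on lines but do not permute. Moreover, no Weingarten transform of $f$ permutes with both $f^+$ and $f^-$.*

Proposition 7 gives the exact criterion for permutability. Corollary 8 shows that Bäcklund transformations cannot always preserve positivity.

## 2. Preliminaries

### 2.1 Ladders

Strong regularity excludes interior vertices of degree two. All interior degrees are therefore at least four, and $D$ is a CAT(0) square complex. Its hyperplanes are the midlines of its strips. We use these standard facts [Sa, Ch, HW]:

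- A hyperplane $H$ determines two convex half-spaces and has a convex carrier $H\times[0,1]$.
- A convex subcomplex is simply connected and is the intersection of the half-spaces containing it.
- The distance from a vertex to a convex subcomplex is the number of hyperplanes separating them.

A *ladder* is a convex subcomplex $T\times[0,1]$, where $T$ is a finite path or a single vertex.

**Lemma 1.** *Let $C\subseteq C^*\subseteq D$ be convex, with $C$ finite and nonempty. Then $C^*$ is the union of an increasing sequence of finite convex subcomplexes starting with $C$, each obtained from the previous one by attaching a ladder along $T\times\{0\}$. Each hyperplane crossing $C^*$ but not $C$ is dual to the rungs of exactly one of these ladders.*

*Proof.* Let $w\in C^*\setminus C$ be a vertex nearest to a fixed vertex of $C$. It has a neighbour in $C$, so exactly one hyperplane $H$ separates it from $C$.

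A vertex outside $C$ lies in the convex hull of $C\cup\{w\}$ exactly when $H$ is the only hyperplane separating it from $C$. Equivalently, it is joined to $C$ by an edge dual to $H$. The intersection of $C$ with the carrier of $H$ is convex, hence a path $T\times\{0\}$. So the hull is $C\cup(T\times[0,1])$, and $H$ is the only new hyperplane crossing it.

Repeat this step. By local finiteness the process exhausts $C^*$. ∎

### 2.2 The Moutard transformation

Subscripts denote neighbours, so a function $n$ has values $n,n_i,n_j,n_{ij}$ on a square with a chosen base corner.

The vertex map $x$ of a Weingarten family has planar vertex stars and skew squares. It therefore has *Lelieuvre normals* $n$, which satisfy

$$x_k-x=n_k\times n\quad\text{on every edge.}\tag{1}$$

Colour the vertices alternately black and white. The normals are unique up to multiplication by a constant $\alpha$ at black vertices and by $1/\alpha$ at white ones. See [HS, §2]; the closing condition is checked square by square, so the argument applies to any simply connected domain.

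The right sides of (1) sum around a square to $(n_j-n_i)\times(n_{ij}-n)$. Hence a skew square satisfies the *Moutard equation*

$$n_{ij}-n=a^{ij}(n_j-n_i),\qquad a^{ji}=-a^{ij}\ne0.\tag{2}$$

Conversely, (2) allows (1) to be integrated. With $\Delta=\det(n,n_i,n_j)$ we have

$$(x_i-x)\times(x_j-x)=\Delta\, n,\qquad \langle n,x_{ij}-x_i\rangle=-a^{ij}\Delta .$$

Thus, given (1) and (2), the square is skew exactly when $\Delta\ne0$, that is, when its two edges at the base corner are linearly independent.

For functions $\alpha,\beta$ define the edge forms $d\alpha=\alpha_k-\alpha$ and $\omega(\alpha,\beta)=\alpha_k\beta-\alpha\beta_k$. The sum of $\omega(\alpha,\beta)$ around a square is

$$(\alpha_j-\alpha_i)(\beta_{ij}-\beta)-(\alpha_{ij}-\alpha)(\beta_j-\beta_i).\tag{3}$$

In particular, $\omega(\alpha,\beta)$ is closed when $\alpha$ and $\beta$ solve the same equations (2).

The next lemma is the known discrete Moutard transformation with its superposition formula [NS, Do, Ni]. We include the calculation to fix signs.

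**Lemma 2.** *Let $n$ satisfy (2) on a simply connected cube complex $F$, with $n_i\neq n_j$ on every square. Let $\theta$ be a nowhere zero function.*

*(a) The system*

$$\theta_k(n'_k-n)=\theta(n'-n_k)\quad\text{on all edges}\tag{4}$$

*is solvable for $n'$ if and only if $\theta$ solves (2). Its solutions are $n'=(y+c)/\theta$, where $dy=\omega(\theta,n)$ and $c\in\mathbb R^3$. They satisfy (2) with coefficients $a^{ij}\theta_i\theta_j/(\theta\theta_{ij})$.*

*(b) Let $(\theta,n')$ and $(\eta,n'')$ both satisfy (4). For a nowhere zero function $S$ put $\hat n=n+\frac{\theta\eta}{S}(n''-n')$. Then on every edge*

$$\theta S_k(\hat n_k-n')-\theta_kS(\hat n-n'_k)=\big(\omega(\theta,\eta)-dS\big)\,\theta(n'-n_k).\tag{5}$$

*The left side vanishes exactly when (4) holds with $(\theta,n,n')$ replaced by $(S/\theta,n',\hat n)$.*

*Proof.* (a) Equation (4) says that $d(\theta n')=\omega(\theta,n)$, so the first two claims follow from (3). Put $W=\theta_i(n'-n_j)-\theta_j(n'-n_i)$. Then (4) gives $n'_j-n'_i=\theta W/(\theta_i\theta_j)$ and

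$$\theta_{ij}(n'_{ij}-n')=(\theta_{ij}-\theta)(n_i-n')-\theta_i(n_{ij}-n)=a^{ij}W .$$

This proves the last claim.

(b) Let $R$ be the common value of the two sides of (4). The left side of (5) equals

$$(S-S_k)R+\theta\theta_k\big[\eta_k(n''_k-n'_k)-\eta(n''-n')\big].$$

By (4) for $(\eta,n'')$, the bracket equals $(\eta/\theta-\eta_k/\theta_k)R$. ∎

### 2.3 Positive nets

Since $D$ is simply connected with even interior degrees, its edges split into two classes that alternate around each face. Label these classes $h$ (horizontal) and $v$ (vertical). In the cube complex $X=D\times\mathbb Z^N$, give the edges in direction $e_k$ the label $k$. Order the labels by

$$h<1<2<\dots<N<v .$$

A *positive net* on a subcomplex $Y\subseteq X$ is a triple $(x,n,\tau)$ of functions on its vertices such that $\tau>0$, equation (1) holds, and

$$n_{ij}-n=\frac{\tau_i\tau_j}{\tau\tau_{ij}}\,(n_j-n_i)\quad\text{on every square with labels } i<j.\tag{6}$$

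This equation does not depend on the choice of base corner.

The net is *nondegenerate* if its edge vectors are nonzero, and any two edges of $Y$ that are adjacent sides of a square of $X$ have independent edge vectors. The square need not belong to $Y$.

We will repeatedly use the following translation. Consider a product $F\times[0,1]$ whose last direction has label $p$, and write primes for values on $F\times\{1\}$. Let $\sigma=\pm1$ be a function on the vertices of $F$ that changes sign exactly across the edges with label greater than $p$. Then

$$\text{(6) on the side squares is equivalent to (4) with }\theta=\sigma\tau'/\tau.\tag{7}$$

By Lemma 2(a), if (6) holds on the side squares and on a nondegenerate bottom $F\times\{0\}$, it also holds on the top $F\times\{1\}$. The Moutard equation for $\theta$ is then the discrete BKP equation

$$\tau\tau_{ijk}+\tau_j\tau_{ik}=\tau_i\tau_{jk}+\tau_k\tau_{ij},\qquad i<j<k.\tag{8}$$

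Positive weights at the corners of a skew quadrilateral define the patch

$$x(s,u)=\frac{(1-s)(1-u)\tau x+s(1-u)\tau_ix_i+(1-s)u\,\tau_jx_j+su\,\tau_{ij}x_{ij}}{(1-s)(1-u)\tau+s(1-u)\tau_i+(1-s)u\,\tau_j+su\,\tau_{ij}},\tag{9}$$

where $0\le s,u\le1$. Every patch arises in this way, and it depends on the weights only through $\kappa=\tau_i\tau_j/(\tau\tau_{ij})$ ([HS, Lemma 12], [SWP]).

For $D=\mathbb Z^2$, the next proposition is essentially [HS, Theorems 44 and 49]. We give a proof for all $D$. Nets are identified up to a common reparametrization.

**Proposition 3.**

*(a) A nondegenerate positive net on $D\times K$ defines a Weingarten family by (9).*

*(b) Every hyperbolic net $f$ comes from a nondegenerate positive net on $D$, for a suitable choice of the horizontal class.*

*(c) Given this representation of $f$, every Weingarten transform $f'$ comes from a nondegenerate extension to $D\times[0,1]$. Corresponding points have equal parameters $(s,u)$. The field $n'$ is unique, and $\tau'$ is unique up to a constant factor.*

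*Proof.* Say that the point $(x+rx_i)/(1+r)$ has *ratio* $r$ on the edge $xx_i$. Consider a skew square satisfying (1) and (2). The plane through $x$, $x_i$ and the point of ratio $r'$ on $x_jx_{ij}$ has normal

$$n+a^{ij}r'n_i.\tag{10}$$

Indeed, this vector is orthogonal to $x_i-x$. Its scalar products with $x_j-x$ and with $r'(x_{ij}-x_i)$ are $a^{ij}r'\Delta$ and $-a^{ij}r'\Delta$, which cancel.

A ruling of (9) joins the point of ratio $r$ to the point of ratio $r/\kappa$ on the opposite edge. So the tangent plane at the point of ratio $r$ on $xx_i$ has normal

$$n+(a^{ij}/\kappa)\,r\,n_i.\tag{11}$$

(a) By (6), the normal (11) is $n+rn_h$ on horizontal edges and $n-rn_v$ on vertical edges. Hence adjacent patches are tangent.

For the Weingarten property, put $\xi=\tau x$ and $\psi=\tau n$. Equations (1) and (6) become

$$\tau\xi_k-\tau_k\xi=\psi_k\times\psi,\qquad \tau\psi_{ij}-\tau_{ij}\psi=\tau_i\psi_j-\tau_j\psi_i\quad(i<j).\tag{12}$$

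Take a cube with labels $h<p<v$, choose a base corner, and let $0<s,u\le1$. At the far end of each horizontal edge, replace the data by

$$(1-s)(\tau,\xi,\psi)+s(\tau_h,\xi_h,\psi_h).$$

On the horizontal edges and the squares containing them, (12) is linear in the replaced data and is satisfied by both summands. So it remains true there. On the far square, (6) follows from (7) and Lemma 2(a), and (1) follows by summing around the adjacent squares.

Next, at the far end of each vertical edge of the new cube, replace the data by

$$(1-u)(\tau,\xi,-\psi)+u(\tau_v,\xi_v,\psi_v).$$

For the same reason, (12) remains true on the vertical edges and the squares containing them. Hence (1) holds on all edges.

The far corners of the bottom and top squares are now $x(s,u)$ and $x'(s,u)$, and the edges of these squares are rulings. By (1), the normals at these two corners are nonzero and normal to the patches. Their cross product is $x'(s,u)-x(s,u)$, which is therefore tangent to both patches. The cases $s=0$ and $u=0$ follow by continuity.

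(b) Choose Lelieuvre normals. On each face compute $a^{hv}/\kappa$ at a black corner; both black corners give the same value. By (11), adjacent faces give the same value, so it is a nonzero constant. Rescaling the normals multiplies this constant by $\alpha^2$, and exchanging $h$ and $v$ changes its sign. We may therefore assume that it equals $1$. A positive $\tau$ with the required $\kappa$ on every face is now constructed ladder by ladder.

(c) Extend $n$ to Lelieuvre normals on $D\times[0,1]$, and call the new label $p$. Let the point of ratio $r\in(0,\infty)$ on $xx_k$ correspond to the point of ratio $r'\in(0,\infty)$ on $x'x'_k$. Put $\varepsilon=1$ for $k=h$ and $\varepsilon=-1$ for $k=v$.

The tangent plane at the first point contains the second point. By (10) and (11), $a^{kp}r'=\varepsilon r$. Thus $b=r/r'=\varepsilon a^{kp}$ is a positive constant on each oriented edge, and it is inverted when the edge is reversed.

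At the corner $x'$ the side square has coefficient $1/a^{kp}$. By (10), the tangent plane of $f'$ at the second point has normal $n'+\varepsilon r'n'_k$. By (11), the top squares therefore have $a'^{hv}=\kappa'$.

Since rulings correspond, passing to the opposite edge of a face multiplies $b$ by $\kappa'/\kappa$. This holds for both pairs of opposite edges, so the product of $b$ around each face is $1$. Hence $b=\Phi/\Phi_k$ for a positive function $\Phi$, unique up to a constant factor.

Put $\tau'=\Phi\tau$. Then $\kappa'=\tau'_h\tau'_v/(\tau'\tau'_{hv})$, and (6) holds on the side and top squares. Finally, $r'=r\Phi_k/\Phi$ says that corresponding points have equal parameters in (9). ∎

From now on we fix a representation of $f$ as in (b).

## 3. Proof of Theorem A

Fix a vertex $z_0$. By Proposition 3, Lemma 2(a) and (7), a Weingarten transform of $f$ is given by two pieces of data, subject to nondegeneracy. The first is a positive solution $\Phi=\tau'/\tau$ of

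$$\Phi+\Phi_{hv}=\kappa\,(\Phi_h+\Phi_v),\tag{13}$$

normalized by $\Phi(z_0)=1$. The second is the constant $c$ in $n'=(y+c)/\theta$, where $\theta=\sigma\Phi$, $\sigma(z_0)=1$ and $y(z_0)=0$.

Build $D$ from $\{z_0\}$ by ladders. Consider a ladder with old vertices $u_0,\dots,u_m$ and new vertices $w_0,\dots,w_m$. On it, (13) reads

$$\Phi(w_{l+1})=\kappa_l\,\Phi(w_l)+\kappa_l\,\Phi(u_{l+1})-\Phi(u_l),\qquad\kappa_l>0 .$$

The value $\Phi(w_0)$ is free, and every $\Phi(w_l)$ is a strictly increasing affine function of it. Therefore $\min_l\Phi(w_l)$ takes each real value exactly once. Assign this minimum to the strip of the ladder. This gives a bijection between normalized positive solutions of (13) and positive functions $\mu$ on the strips.

The same argument shows that a positive solution on a finite convex subcomplex extends positively to any larger convex subcomplex. We use this in Section 6.

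Nondegeneracy requires

$$\det(n,n_k,y+c)\ne0\ \text{ on each edge},\qquad\det(y+c,\;y_h-y,\;y_v-y)\ne0\ \text{ on each face}.$$

The vectors $n,n_k$ are independent. So are $y_h-y=\theta_hn-\theta n_h$ and $y_v-y=\theta_vn-\theta n_v$. Each condition therefore excludes one plane of values of $c$. ∎

## 4. The extension theorem and Theorem B

**Theorem 4.** *Let $G\subseteq D$ be finite, convex and nonempty. Let $K\subset\mathbb Z^N$ be a finite box containing $0$. Let $A$ be a union of intervals of the coordinate axes, finite or infinite, each containing $0$. Then every nondegenerate positive net on*

$$Y_0=(D\times\{0\})\cup\big(G\times(K\cup A)\big)$$

*extends to a nondegenerate positive net on $X=D\times\mathbb Z^N$.*

The superposition formula for two directions contains a constant of integration. When no other direction in use lies between these two, increasing the constant increases $\tau$ at all new vertices at once. We will fill $X$ in an order for which this is always the case.

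In the next two lemmas, a nondegenerate positive net is given on a subcomplex $Y\subset X$.

**Lemma 5.** *Let $P=F\times[0,1]^2$ be a finite convex subcomplex of $X$ whose last two directions have labels $p$ and $q$. Suppose that no label of $F$ lies between $p$ and $q$, and that*

$$Y\cap P=F\times\big(([0,1]\times\{0\})\cup(\{0\}\times[0,1])\big).$$

*Then the net extends to a nondegenerate positive net on $Y\cup P$. The new normals $n_{pq}$ can be made arbitrarily close to the normals $n$ on $F\times\{(0,0)\}$.*

*Proof.* Say $p<q$. By hypothesis, the same sign function $\sigma$ on $F$ serves in (7) for both $p$ and $q$. By Lemma 2(a), the functions $\theta=\sigma\tau_p/\tau$ and $\eta=\sigma\tau_q/\tau$ solve the Moutard equations of $n$ on $F$. Hence $\omega(\theta,\eta)=dS^0$ for some function $S^0$.

Since $F$ is finite, $S=S^0+\lambda$ is positive for all large $\lambda$. Put

$$\tau_{pq}=S\tau,\qquad n_{pq}=n+\frac{\theta\eta}{S}(n_q-n_p).$$

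We have

$$\frac{\theta\eta}{S}=\frac{\tau_p\tau_q}{\tau\tau_{pq}},\qquad \frac S\theta=\sigma\frac{\tau_{pq}}{\tau_p},\qquad \frac S\eta=\sigma\frac{\tau_{pq}}{\tau_q}.$$

The first identity gives (6) on the squares with labels $p,q$. The second, together with (5) and (7), gives (6) on the squares joining $F\times\{(1,0)\}$ to $F\times\{(1,1)\}$. The third does the same for $F\times\{(0,1)\}$, after exchanging the two transforms and replacing $S$ by $-S$. Lemma 2(a) then gives (6) on $F\times\{(1,1)\}$. Since $P$ is simply connected and $Y\cap P$ is connected, $x$ extends by (1).

It remains to check nondegeneracy. As $\lambda\to\infty$ we have $n_{pq}\to n$. So the edge vectors at a new vertex $(z,1,1)$ converge to the edge vectors of $P$ at $(z,0,0)$, with $p$ and $q$ exchanged. By convexity, two edges of $P$ that span a square of $X$ span a square of $P$. Hence nondegeneracy holds at the new vertices for large $\lambda$.

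An old vertex $(z,1,0)$ receives exactly one new edge, with vector

$$\Big(n+\frac{\theta\eta}{S^0+\lambda}\,n_q\Big)\times n_p .$$

The vectors $n,n_p,n_q$ are independent, by nondegeneracy on $Y$. Different values of $\lambda$ therefore give nonzero, pairwise nonparallel vectors. Only finitely many values make the new edge parallel to an existing edge at that vertex. The same holds at $(z,0,1)$. Thus every sufficiently large $\lambda$ works. ∎

**Lemma 6.** *Let $P=Z\times[0,1]\times L$ be a finite convex subcomplex of $X$, where $Z$ has labels only in $\{h,v\}$, the factor $[0,1]$ has an arbitrary label $p$, and $L=\prod_{q\in\{1,\dots,N\}\setminus\{p\}}L_q$ is a box containing $0$. Suppose that*

$$Y\cap P=(Z\times\{0\}\times L)\cup(Z\times[0,1]\times\{0\}).$$

*Then the net extends to a nondegenerate positive net on $Y\cup P$.*

*Proof.* List the directions of $L$ as follows: first those below $p$ in increasing order, then those above $p$ in decreasing order. Grow a box from $\{0\}$ to $L$ one slab at a time, completing each direction before starting the next.

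When a slab in direction $q$ is added, no earlier direction in the list lies between $p$ and $q$. Neither does $h$ or $v$. So Lemma 5 applies with $F=Z\times\prod_{k\text{ before }q}L_k$. ∎

*Proof of Theorem 4.* Suppose the net has been extended to $Y=Y_0\cup(G'\times K')$, where $G'\supseteq G$ is finite and convex and $K'\supseteq K$ is a finite box. We show how to enlarge either factor.

*Step 1: attaching a ladder $T\times[0,1]$ to $G'$.* The net is known on $T\times\{0\}\times K'$, and on $T\times[0,1]\times\{0\}\subset D\times\{0\}$. Apply Lemma 6 with $Z=T$, $L=K'$, and $p\in\{h,v\}$ the label of the rungs.

*Step 2: adding a slab to $K'$ in direction $\pm e_p$.* Let $t$ be the last point of $K'$ on the corresponding half-axis, and let $t'$ be the next point. We first extend the net to $G'\times[t,t']$.

If $t'\in A$, the net is already given on $C\times[t,t']$ with $C=G$. Otherwise let $C$ be a single vertex $z$ of $G'$. Choose $\tau(z,t')>0$ arbitrarily, and choose $n(z,t')$ so that the new edge is nonzero and parallel to no existing edge at $(z,t)$.

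Now grow $C$ to $G'$ by ladders. For each ladder $T\times[0,1]$, apply Lemma 5 to $T\times[0,1]\times[t,t']$ with $F=T$. The label of $T$ is $h$ or $v$, so it does not lie between two other labels.

This defines the net on $G'\times[t,t']$. Lemma 6 with $Z=G'$ then fills the whole slab.

Alternate these steps so that $G'$ exhausts $D$ and $K'$ exhausts $\mathbb Z^N$. No value is ever changed, and each defining condition involves finitely many vertices. The union is the required net. ∎

*Proof of Theorem B.* For the first assertion, take $G$ to be a vertex and $K=A=\{0\}$ in Theorem 4.

For the second, take $K=\{0\}$ and $A=\bigcup_k[0,e_k]$. Proposition 3(c), applied to each $g^k$, gives a positive net on $Y_0$. It is nondegenerate at the vertices $(z,0)$ by the hypothesis on the lines. It is nondegenerate at the vertices $(z,e_k)$ because $G$ is convex and all squares of $G\times[0,e_k]$ are skew.

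In both cases Theorem 4 and Proposition 3(a) give the family. ∎

## 5. Proof of Theorem C

Two adjacent patches form a cusp when they leave their common edge on the same side within the tangent plane. By continuity, this can be tested at either endpoint of the edge. If the common edge is $xx_j$ and the other two edges at $x$ are $xx_i$ and $xx_k$, there is no cusp exactly when

$$\det(n,n_j,n_i)\det(n,n_j,n_k)<0.\tag{14}$$

On a finite domain this is an open condition on $n$.

Let $D=[0,M]\times[0,M']$, with horizontal coordinate $m$ and vertical coordinate $l$. Run the proof of Theorem 4 with $G=D$ and $K=A=\{0\}$. Only Step 2 occurs. Assume that all nets constructed so far are cusp-free. We modify the construction of $f^{t'}$ from $f^t$, writing $(x,n,\tau)$ for the data of $f^t$.

On the column $m=0$ put

$$\tau'=(1+\epsilon)\tau-\epsilon\tau_h,\qquad \tau'n'=(1+\epsilon)\psi-\epsilon\psi_h+(-1)^l\tau c,$$

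where $\epsilon>0$ is small enough that $\tau'>0$. Define $x'$ by (1).

On the side squares over this column, the second equation in (12) is linear in $(\tau',\tau'n')$. It is solved by $(\tau,\psi)$ and by $(0,(-1)^l\tau c)$. It is also solved by $(\tau_h,\psi_h)$, because both $h$ and $p$ are below $v$. So (6) holds on these squares.

For $c=0$,

$$\tau'\det(n,n_v,n')=-\epsilon\,\tau_h\det(n,n_v,n_h).$$

Choose $c$ so small that these determinants still have opposite signs. Also choose it outside the finitely many planes on which nondegeneracy fails. Then the field

$$n^*(0,l)=n'(0,l),\qquad n^*(m,l)=n(m-1,l)\quad(1\le m\le M)$$

satisfies (14) at every interior edge of $D$.

Attach the columns $m=1,\dots,M$ by Lemma 5. That lemma lets us make $n'(m,l)$ arbitrarily close to $n(m-1,l)=n^*(m,l)$. Hence $f^{t'}$ can be chosen cusp-free.

In the subsequent use of Lemma 6, every complex $F$ contains $D$ as a factor. The normals of each further net can therefore be made arbitrarily close to those of an earlier cusp-free net. So these nets are cusp-free too. ∎

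I do not know whether Theorem C holds for infinite domains.

## 6. Permutability for infinite nets

Let $f',f''$ be Weingarten transforms of $f$, with associated positive solutions $\Phi,\Psi$ of (13). Put $\theta=\sigma\Phi$ and $\eta=\sigma\Psi$. The equation $dS=\omega(\theta,\eta)$ reads

$$S(w)-S(z)=\pm\big(\Phi(w)\Psi(z)-\Phi(z)\Psi(w)\big),\tag{15}$$

with $+$ on horizontal edges $zw$ and $-$ on vertical ones. It has a solution on $D$, unique up to an additive constant.

**Proposition 7.** *The transforms $f'$ and $f''$ permute if and only if their connecting lines differ at every vertex and (15) has a solution that is everywhere positive or everywhere negative.*

*Proof.* Suppose both conditions hold. After exchanging $f'$ and $f''$ if necessary, there is a positive solution $S^0$. The formulas in Lemma 5, with $F=D$, give a positive net for every $\lambda>0$. Nondegeneracy requires countably many rational functions of $\lambda$ to be nonzero. By the proof of Lemma 5, none of them vanishes identically. So all but countably many $\lambda>0$ work.

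Conversely, let $\hat f$ be a fourth net. The connecting lines differ because all squares are skew. Extend $n$ to Lelieuvre normals on $D\times[0,1]^2$, and apply Proposition 3(c) to the four Weingarten pairs. This gives two weight functions for $\hat f$. They give the same parametrization of every edge, so they are proportional, and we may take both equal to $\hat\tau$.

At each vertex of $D$ we have $\hat n-n=b(n''-n')$ with $b\ne0$. Apply Lemma 2(a) and (7) to this square, with an edge of $D$ as the transverse direction. The formula for the coefficient of the opposite square shows that

$$\gamma=b\,\frac{\tau\hat\tau}{\tau'\tau''}$$

has the same value at both ends of the edge. So $\gamma$ is constant, and $S=\theta\eta/b=\hat\tau/(\gamma\tau)$ has constant sign.

Since $S/\theta$ is a constant multiple of $\sigma\hat\tau/\tau'$, the left side of (5) vanishes by (7). As $n'\ne n_k$, we obtain $dS=\omega(\theta,\eta)$. ∎

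### Proof of Theorem D

Use coordinates $(m,l)$ on $\mathbb Z^2$, and write $\kappa(m,l)$ for the coefficient of the face with lower left base corner $(m,l)$. We construct $\kappa>0$ and two positive solutions $\Phi^\pm$ of (13). The form of (13) is preserved by the transposition $(m,l)\mapsto(l,m)$ and by the half-turn $(m,l)\mapsto(1-m,1-l)$.

*The centre.* On $[-1,2]^2$, put $\kappa=2$ on the four faces sharing an edge with $[0,1]^2$, and $\kappa=1$ on the other five. On $[0,1]^2$ put

$$\Phi^+=3-m-l,\qquad\Phi^-=1+m+l .$$

Extend both positively to $[-1,2]^2$ as in Section 3.

*The four arms.* On the right arm $\{m\ge2,\ -1\le l\le2\}$, continue $\Phi^+$ by

$$\frac{\Phi^+(m+1,l)}{\Phi^+(m,l)}=\begin{cases}1/2,& l\in\{-1,2\},\\ 4,& l\in\{0,1\},\ m+l\text{ even},\\ 1,& l\in\{0,1\},\ m+l\text{ odd}.\end{cases}$$

Define $\kappa$ on this arm by requiring (13) for $\Phi^+$. Then extend $\Phi^-$ positively, column by column. Treat the upper arm by the transposed rule. Treat the left and lower arms by the half-turned rules, with $\Phi^+$ and $\Phi^-$ exchanged.

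Let $k_m=2$ for odd $m$ and $k_m=1/2$ for even $m$. Equation (13) on $[1,2]\times[0,1]$ gives $\Phi^+(2,1)=2\Phi^+(2,0)$. It follows that

$$\Phi^+(m,0)=k_m\Phi^+(m,1)\quad\text{and}\quad\kappa(m,0)=k_m\qquad(m\ge1).\tag{16}$$

*The four remaining quadrants.* Fill these one face at a time, moving outwards, so that each face has one new vertex. If the new vertex is the upper right or lower left corner, take $\kappa$ large. Otherwise take $\kappa$ small. In either case (13) gives positive new values for both $\Phi^+$ and $\Phi^-$.

**Claim.** *Let $\Psi>0$ solve (13). If (15) with $\Phi=\Phi^+$ has an everywhere positive or everywhere negative solution $S$, then $\Psi(0,0)>\Psi(1,1)$.*

Suppose first that $S>0$. Put $\Theta=S/\Phi$ and $E=\Theta+\Psi$. On a horizontal edge $zw$, equation (15) becomes

$$\Phi(w)\Theta(w)+\Phi(z)\Psi(w)=\Phi(z)\Theta(z)+\Phi(w)\Psi(z).$$

All terms are positive, so

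$$E(w)\le\max\Big\{\frac{\Phi(w)}{\Phi(z)},\frac{\Phi(z)}{\Phi(w)}\Big\}E(z).$$

Thus $E=O(2^m)$ on all four rows of the right arm.

On a vertical edge $zw$, equation (15) becomes

$$S(w)+\Phi(w)\Psi(z)=\Phi(z)\big(\Theta(z)+\Psi(w)\big).$$

Take $z$ in an outer row of the arm, where $\Phi=O(2^{-m})$, and $w$ in the adjacent middle row. Then $0<S(w)\le\Phi(z)(E(z)+E(w))=O(1)$. So $S$ is bounded on the two middle rows.

Put $\delta_m=k_m\Psi(m,1)-\Psi(m,0)$. By (15) and (16),

$$S(m,1)-S(m,0)=\Phi(m,1)\,\delta_m .$$

Since $\Phi(m,1)\to\infty$, we get $\delta_m\to0$. On the other hand, (13) for $\Psi$ and (16) give $\delta_m=k_m\delta_{m+1}$, so $\delta_{m+2}=\delta_m$ for $m\ge1$. Hence $\delta_1=0$, that is, $\Psi(1,0)=2\Psi(1,1)$.

If $S<0$, the transposed argument applies to $-S$ on the upper arm and gives $\Psi(0,1)=2\Psi(1,1)$. In both cases

$$\Psi(0,0)=\Psi(1,0)+\Psi(0,1)-\Psi(1,1)>\Psi(1,1).$$

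This proves the claim. By the half-turn, the same hypothesis with $\Phi=\Phi^-$ forces $\Psi(1,1)>\Psi(0,0)$.

*Geometric realization.* Choose $\tau>0$ with the given $\kappa$, and construct $n$ ladder by ladder from (4) and (7). At each ladder, skewness of the new faces excludes only finitely many planes of values of the free constant $c$. This gives a hyperbolic net $f$.

By Section 3, the functions $\Phi^\pm$ give Weingarten transforms $f^\pm$. By avoiding countably many further planes, we can make their connecting lines differ at every vertex.

Proposition 7 and the two opposite inequalities show that no transform of $f$ permutes with both $f^+$ and $f^-$. Finally, $\Phi^-(0,0)<\Phi^-(1,1)$, so by the claim $f^-$ does not permute with $f^+$. ∎

**Corollary 8.** *There is a Weingarten family over $\mathbb Z$, with $D=\mathbb Z^2$, that does not extend to a family over $\mathbb Z\times\{0,1\}$. Its weights form a positive solution of (8) on $\mathbb Z^3$ that has no positive extension to $\mathbb Z^3\times\{0,1\}$, wherever the new label is placed between $h$ and $v$.*

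*Proof.* Continue the sequence $f^-,f,f^+$ in both directions by Theorem A. The first assertion follows from Theorem D.

Suppose a positive extension of the weights existed, and let $\Psi$ be the ratio of new to old weights over $f$. On cubes containing both labels $h$ and $v$, equation (8) says that $\Psi$ solves (13). On cubes containing both intermediate labels $p,q$, it says that $\tau_{pq}/\tau$ solves (15) up to one overall sign. Since (8) is invariant under reversing a direction, this holds for both $\Phi^+$ and $\Phi^-$. The two opposite inequalities for $\Psi$ give a contradiction. ∎
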